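\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\pat}[1]{\left(\,\vcenter{\hbox{\begin{tikzpicture}[x=2.6mm,y=-2.6mm]
\foreach \rr [count=\cc] in {#1} {\fill (\cc,\rr) circle (1.4pt);}
\end{tikzpicture}}}\,\right)}

\title{Linear Light Patterns and the Pettie--Tardos Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
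\maketitle

\begin{abstract}
A 0--1 pattern is \emph{light} if it has a single 1 in each column, and \emph{linear} if every $n\times n$ matrix avoiding it has $O(n)$ 1s. Pettie and Tardos conjectured that a light pattern is linear exactly when it avoids six patterns of weight 4. Geneson and Pettie recently confirmed this at weight 5 and for several infinite families.

\medskip
We prove the conjecture in two much wider ranges.
\begin{itemize}
\item It holds for every light pattern, of any weight, that avoids the pattern $21312$ and its reflection $23132$. For example, one may insert an arbitrary permutation between two 1s in a row of an arbitrary double permutation, using new rows above and below it, and the result is linear.
\item It holds for every light pattern of weight at most 6.
\end{itemize}
The conjecture remains open for patterns of weight at least 7 that contain $21312$ or $23132$.
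\end{abstract}

\section{Introduction}

A 0--1 matrix $A$ \emph{contains} a pattern $P$ if $P$ can be obtained from $A$ by deleting rows and columns and changing 1s to 0s. Otherwise $A$ is \emph{$P$-free}. The \emph{weight} of a matrix is its number of 1s, and $\ex(n,m,P)$ is the largest weight of a $P$-free $n\times m$ matrix. We write $\ex(n,P)=\ex(n,n,P)$ and call $P$ \emph{linear} if $\ex(n,P)=O(n)$.

A pattern is \emph{light} if each column has exactly one 1. We write such a pattern as the word listing the rows of its 1s from left to right, with rows numbered from the top. Light patterns are an ordered version of generalized Davenport--Schinzel sequences. All of them satisfy $\ex(n,P)\le n2^{\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse-Ackermann function~\cite{Kla92,Kes09}.

\subsection{The Classification Problem}

F\"uredi and Hajnal~\cite{FH92} asked which patterns are linear. In general there are infinitely many minimal obstructions~\cite{Kes09,Gen09,GP26}. Among light patterns the only known ones are
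\[
1212=\pat{1,2,1,2},\qquad 1323=\pat{1,3,2,3}
\]
and their reflections, which have extremal function $\Theta(n\alpha(n))$~\cite{HS86,FH92}. Let
\[
\cQ=\{1212,\ 2121,\ 1323,\ 3231,\ 3121,\ 1213\}.
\]

\begin{conjecture}[{Pettie and Tardos~\cite[Conjecture 4.2]{PT25}}]\label{conj:PT}
Every $\cQ$-free light pattern is linear.
\end{conjecture}

The conjecture includes the theorem of Marcus and Tardos~\cite{MT04} on permutations, its extension by Geneson~\cite{Gen09} to permutations with repeated columns, and the linearity of monotone patterns~\cite{Kes09,Pet11}. Geneson~\cite{Gen26} recently proved it for the patterns $1^a3^b1^c2^d$. Geneson and Pettie~\cite{GP26} then proved it for all patterns of weight 5, for the oscillating patterns of~\cite{PT25}, and for the patterns $xWx$ in which $W$ is a permutation and $x$ is a new row. The last of these follows from their Theorem 1.4, which treats a slightly larger pattern that is not light.

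\subsection{Pattern Transformations}

Subpatterns and reflections of linear patterns are linear, and so is the result of repeating the first or last column~\cite{FH92}. For the weight-6 classification we also use two transformations of Geneson and Pettie. Call two consecutive rows \emph{separated} if all 1s of one precede all 1s of the other. A pattern is \emph{legal} unless it has both a separated pair in which the upper row comes first and a separated pair in which the lower row comes first.

\begin{lemma}[{\cite[Theorems 1.5 and 1.6]{GP26}}]\label{lem:GP}
Let $W$ be a legal linear light pattern ending in the letter $w$, and let $a$ be a new row inserted directly above or below row $w$. Then $Wa$ is linear. If $W$ also begins with $w$, then $aWa$ is linear.
\end{lemma}

\subsection{New Results}

Let $\cO$ consist of the two patterns
\[
21312=\pat{2,1,3,1,2},\qquad 23132=\pat{2,3,1,3,2}.
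\]

\begin{theorem}\label{thm:main}
If a light pattern $P$ is $(\cQ\cup\cO)$-free, then $\ex(n,m,P)=O(n+m)$. Hence an $\cO$-free light pattern is linear if and only if it is $\cQ$-free.
\end{theorem}

In particular, Conjecture~\ref{conj:PT} holds whenever at most one row has 1s in nonconsecutive columns. This gives all patterns $UxWxV$ in which $UxV$ and $W$ are arbitrary permutations and each row of $W$ lies above or below all of $UxV$. The case in which $U$ and $V$ are empty is the one from~\cite{GP26}. The insertion may also be repeated to any depth, upward in one place and downward in another, and any column may be repeated. Two examples are
\[
\pat{3,6,4,1,7,2,4,5},\qquad\qquad \pat{4,6,5,3,1,2,3,7,8,7,5}.
\]
Theorem~\ref{thm:main} contains all the light families listed above except the oscillating patterns. With Lemma~\ref{lem:GP} it extends the weight-5 classification of~\cite[Corollary 1.8]{GP26}.

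\begin{corollary}\label{cor:six}
A light pattern of weight at most 6 is linear if it is $\cQ$-free, and has extremal function $\Omega(n\alpha(n))$ otherwise.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses no earlier extremal bound, so it also reproves the theorems of Marcus--Tardos and Geneson. We make no attempt to estimate the constants. Several ingredients have precedents. Searching for a grid instead of a specific permutation goes back to~\cite{MT04}, treating rows as bars to Fulek~\cite{Ful09}, and separating the rows local to an interval from those that leave it to Hart and Sharir~\cite{HS86}. Lemma~\ref{lem:cohorts} is modeled on the iterated breadth-first layering of Klein, Plotkin, and Rao~\cite{KPR93}, which is also a standard tool for $\chi$-boundedness~\cite{SS20}.

\subsection{Organization}

Section~\ref{sec:prelim} turns heavy matrices into systems of bars and describes the configurations we look for. Section~\ref{sec:cohorts} divides dense classes of systems into three kinds. Section~\ref{sec:towers} shows that two of the kinds contain every $\cQ$-free pattern, and Section~\ref{sec:stacks} proves the main tool for the third. Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:six}. Section~\ref{sec:conclusion} describes what remains.

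\section{Systems and Arrays}\label{sec:prelim}

Fix $k\ge2$ at least as large as the weight of $P$. We assume that $P$ has no zero rows.\footnote{If $P$ has $h$ rows, delete the top $h$ and bottom $h$ rows of the host matrix and keep the heaviest residue class of rows modulo $h$. A copy of the nonzero rows of $P$ in what remains extends to a copy of $P$.} The \emph{height} $y(\cdot)$ of a row, or of anything lying in one row, is an integer that increases upward. Unless stated otherwise, an \emph{interval} is a set of consecutive columns.

\subsection{Systems of Bars}

\begin{definition}
A \emph{segment} of a matrix is a row together with an interval in which that row has at least $k$ 1s. When we say that a segment meets, contains, or precedes something, we refer to its interval. An interval or segment \emph{covers} a set of segments if it contains all their columns.

A \emph{bar} is a set of disjoint segments in one row. Its \emph{span} is the smallest interval containing them. The \emph{tail} of a segment is the part of the span of its bar that lies to its right.

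A \emph{system} is a nonempty set of bars in one matrix, such that bars in the same row have disjoint spans, together with a set $C$ of columns, the \emph{pins}, that meets every segment. It is a \emph{$(d,j)$-system} if every bar has at least $d$ segments and there are at least $j|C|$ bars.
\end{definition}

A system is \emph{derived} from $S$ if it arises by discarding bars and segments, cutting bars into consecutive pieces, and merging consecutive segments of a bar into their hull. Its pins may be chosen afresh. Every derived segment covers a segment of $S$ in the same row. To \emph{coarsen by $t$} is to merge the segments of each bar in consecutive groups of $t$, discarding any remainder.

A class of systems is \emph{dense} if it has a $(d,j)$-system for all $d$ and $j$. We write $\cG\le\cS$ if $\cG$ is dense and each member of $\cG$ is derived from a specified member of $\cS$, its \emph{parent}. This relation is transitive. A statement about \emph{sufficiently dense} members refers to $(d,j)$-systems with $d$ and $j$ large enough.

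\begin{lemma}\label{lem:basic}
Let $\cS$ be a dense class.
\begin{enumerate}
\item If the segments of its members are colored from a fixed finite palette, then discarding bars and segments yields a class $\cG\le\cS$ of a single color.
\item For $j>q$, the bars of a $(d,j)$-system can be partitioned into $q$ \emph{slices}, which are $(d,j/q-1)$-systems occupying disjoint intervals of rows.
\item Let $\Pi$ be a property of bars, and suppose that every $\cG\le\cS$ has a member with a bar satisfying $\Pi$. Then there are $d_0,j_0$ such that, in every system derived from a member of $\cS$, fewer than $j_0|C|$ of the bars with at least $d_0$ segments fail $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the pigeonhole principle. For part 2, cut greedily from the top, noting that a row holds at most $|C|$ bars. If part 3 were false, the failing bars would form a dense class.
\end{proof}

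\begin{lemma}\label{lem:three}
Let $D$ be an inclusion-minimal set of columns meeting every member of a family of intervals. Any interval that contains three columns of $D$ contains a member of the family.
\end{lemma}

\begin{proof}
Some member meets $D$ only in the middle column, so it lies between the other two.
\end{proof}

\subsection{Arrays, Towers, and Stacks}

An \emph{$a\times b$ array} is a family of segments $e_{it}$, $i\in[a]$, $t\in[b]$, called \emph{cells}, such that $e_{it}$ is higher than $e_{i't'}$ whenever $i<i'$ and precedes $e_{i't'}$ whenever $t<t'$. The \emph{opening} of a $2k\times k$ array is the set of rows strictly between its upper half and its lower half.

A segment \emph{carries} objects of some kind if it covers, from left to right, $k$ 1s of its own row, one such object, $k$ more 1s, a second such object, and $k$ more 1s. Coarsening by 5 turns covering into carrying.

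\begin{definition}
Towers and stacks of depth 0 are empty, and the opening of an empty tower consists of all rows.
\begin{itemize}
\item A \emph{tower} of depth $r+1$ is a $2k\times k$ array, its \emph{base}, in which every cell carries towers of depth $r$ whose openings contain all rows of the base.
\item An \emph{up-stack} of depth $r+1$ is a $k\times k$ array, its \emph{base}, in which every cell carries up-stacks of depth $r$ lying above the base. \emph{Down-stacks} are symmetric.
\item A \emph{frame} is a $2k\times k$ array whose upper half is the base of an up-stack of depth $k$ and whose lower half is the base of a down-stack of depth $k$.
\item A \emph{full array} is a $k\times k$ array in which every cell carries frames whose openings contain all rows of the array.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:embed}
Let $P$ be a $\cQ$-free light pattern of weight at most $k$.
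\begin{enumerate}
\item[(a)] A matrix with a tower of depth $k$ contains $P$.
\item[(b)] If $P$ is also $\cO$-free, then a matrix with a full array contains $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{gap} of $P$ is a nonempty block lying strictly between two consecutive occurrences of the same letter, its \emph{owner}. Let $u$ be a letter of a gap with owner $x$. If $u$ is higher than $x$, then it is higher than every letter $v$ outside the gap, since otherwise $xuxv$ or $vxux$ would be a copy of a member of $\cQ$. We then call $u$ an \emph{upper} letter of the gap. \emph{Lower} letters are symmetric. It follows that the letters of a gap occur nowhere else, and that any two gaps are nested or disjoint. Of two disjoint gaps, at most one has upper letters and at most one has lower letters. Thus a letter owns at most two gaps.

We embed $P$ recursively. To embed a word on an array, first delete its outermost gaps. Each remaining letter now forms a single run. Assign cells to these letters so that the first indices are ordered like the rows and the second indices like the runs. The three groups of 1s in a cell supply the occurrences of its letter, and the gaps owned by that letter are embedded on the objects that the cell carries. When a gap is embedded on a tower or a frame, its upper letters receive cells in the upper half and its lower letters cells in the lower half. Gaps are nested fewer than $k$ deep, so we never run out of depth.

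For (a) we start on the base of the tower. For (b) we start on the full array, and must check that stacks suffice for the inner gaps. Consider a gap with owner $b$ anywhere inside an outermost gap with owner $a$, and say that $b$ is higher than $a$. A lower letter $c$ of the inner gap would be lower than $a$, so $abcba$ would be a copy of $21312$. Hence the inner gap has only upper letters, and we embed it on an up-stack. The case in which $b$ is lower than $a$ uses $23132$ and a down-stack.

The columns are in the right order by construction. An upper letter of a gap is also an upper letter of every smaller gap containing it. By induction, all upper letters of a gap are therefore placed above the array that holds its owner, and likewise all lower letters are placed below it. Given two distinct letters, consider the smallest gap containing both, or $P$ itself if there is none. Either both receive cells of its array, or one does and the other lies in a deleted gap, or they lie in different deleted gaps, in which case one is upper and the other lower. In each case their rows are in the right order.
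\end{proof}

\section{Roofs, Floors, and Cohorts}\label{sec:cohorts}

\subsection{Open and Closed Classes}

A class $\cG\le\cS$ has a \emph{roof} over $\cS$ if every segment of every $G\in\cG$ covers a segment of the parent that is higher than all bars of $G$. A dense class $\cS$ is \emph{open above} if no $\cG\le\cS$ has a roof over $\cS$. It is \emph{closed above} if for every $\cG\le\cS$ some $\cH\le\cG$ has a roof over $\cG$. \emph{Floors}, \emph{open below}, and \emph{closed below} are symmetric.

Each of the four properties passes from $\cS$ to every $\cG\le\cS$. If $\cS$ is not closed above, then by definition some $\cG\le\cS$ is open above. Thus every dense class has a derived dense class that is open or closed above, and also open or closed below.

\begin{lemma}\label{lem:bands}
If $\cS$ is closed below, there is a $\cG\le\cS$ in which each member $G$ comes with $k$ disjoint intervals of rows below it, called \emph{bands}, such that every segment of $G$ covers a segment of the parent in each band. The same holds with ``above'' in place of ``below.''
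\end{lemma}

\begin{proof}
Pass to a floor $k$ times, obtaining systems $S=G_0,G_1,\ldots,G_k=G$. The $t$th band consists of the rows that are below all of $G_t$ but not below all of $G_{t-1}$. A segment of $G$ covers a segment of $G_t$, which covers a segment of $G_{t-1}$ in the $t$th band, which covers a segment of $S$ in the same row.
\end{proof}

\subsection{Cohorts}

A class $\cG\le\cS$ has \emph{$q$ left cohorts} if each $G\in\cG$ comes with intervals $I_0\supseteq I_1\supseteq\cdots\supseteq I_q$, the last of which covers $G$, with the following property. For every segment $e$ of $G$ and every $t\in[q]$, some bar of the parent has
\begin{itemize}
\item a segment covered by $e$, called the $t$th \emph{witness} of $e$, and
\item a segment inside $I_{t-1}$ that precedes $I_t$, called the \emph{anchor} of that witness.
\end{itemize}
We fix one choice of witnesses and anchors. \emph{Right cohorts} are symmetric.

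\begin{lemma}\label{lem:cohorts}
For every dense $\cS$ and every $q$, some $\cG\le\cS$ has $q$ left cohorts or $q$ right cohorts.
\end{lemma}

\begin{proof}
Let $S$ be a $(3d^2+2,j)$-system with pins $C$. Call a bar \emph{old} in an interval $I$ if it has a segment disjoint from $I$. We first find an interval $I$ and a derived $(d,j)$-system inside $I$, every segment of which covers a segment of a bar of $S$ that is old in $I$.

Build a tree of intervals whose root is the set of all columns. An interval without pins is a leaf. For any other interval $I$, let $D(I)$ be a minimal subset of $C\cap I$ meeting all segments of old bars that lie inside $I$. If there are no such segments, let $D(I)$ be a single pin of $I$. The children of $I$ are the maximal intervals of $I\setminus D(I)$. The sets $D(I)$ are disjoint subsets of $C$.

Given a bar $x$, take a deepest $I$ in which $x$ is not old. All segments of $x$ but the first and last lie inside $I$. Divide $3d^2$ of them into $3d$ groups of $d$ consecutive segments.
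\begin{itemize}
\item If the hull of some group misses $D(I)$, the group lies in a child $I'$, and $x$ is old in $I'$. Each segment of the group meets $D(I')$ and covers itself. Assign the group to $I'$.
\item Otherwise merge the groups three at a time. Each of the $d$ new segments contains three columns of $D(I)$, so by Lemma~\ref{lem:three} it covers a segment of an old bar. Assign the new bar to $I$.
\end{itemize}
By averaging, some interval $I$ with $D(I)\ne\emptyset$ receives at least $j|D(I)|$ bars. With pins $D(I)$ they form the required system.

Now perform this step $2q-1$ times, intersecting each interval with the previous one. After each round use Lemma~\ref{lem:basic}(1) to put all the outside segments on the same side of the interval. Some $q$ rounds use the same side, and these give the cohorts.
\end{proof}

\section{Towers}\label{sec:towers}

\begin{theorem}\label{thm:towers}
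If a dense class $\cS$ is closed both above and below, or open both above and below, then its matrices contain towers of every depth.
\end{theorem}

\begin{proof}
We treat the two cases separately.

\paragraph{Case: closed on both sides.}
We construct classes $\cS_r\le\cS$ in which every segment carries towers of depth $r$ whose openings contain all rows of its system. For $r=0$, coarsen by 3. Given $\cS_r$, apply Lemma~\ref{lem:bands} below and then above. Any $k$ disjoint segments of a resulting system $G$ cover a $2k\times k$ array of segments of its parent in $\cS_r$, with one cell in each band for each of the $k$ segments. This array is the base of a tower of depth $r+1$ whose opening contains $G$. Coarsening by $5k$ gives $\cS_{r+1}$.

\paragraph{Case: open on both sides.}
We may assume that every $\cG\le\cS$ has a derived dense class with $k+2$ left cohorts. Indeed, if some $\cG\le\cS$ has none, then by Lemma~\ref{lem:cohorts} right cohorts are always available within $\cG$, and we replace $\cS$ by the mirror image of $\cG$.

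For a system derived from $S\in\cS$, the \emph{shadow} of an interval is the set of rows of the segments of $S$ that it covers. Call the system \emph{$r$-shrinking} if every segment carries towers of depth $r$ whose openings contain the shadow of its tail. This property passes to derived systems. We construct $r$-shrinking classes $\cS_r\le\cS$, again starting by coarsening by 3.

Suppose that $\cS_r$ is given. An \emph{$\ell$-split} of a bar consists of a run of consecutive segments, its \emph{head}, and the next $\ell$ segments, its \emph{rest}. We require that the hull of the head cover a tower of depth $r+1$ whose opening contains the shadow of the interval from the end of the head to the end of the rest. We claim that for every $\ell$, every $\cG\le\cS_r$ has a member with a bar that has an $\ell$-split.

Coarsen $\cG$ by $\ell+1$, pass to a class with $k+2$ left cohorts, and cut its members into $2k+3$ slices, numbered from the top. In a sufficiently dense member, each slice has a segment whose shadow lies between the lowest and highest rows of that slice, inclusive. Otherwise the offending slices would form a dense class, and Lemma~\ref{lem:basic}(1) would give a roof or a floor over $\cS$. Let $w_{it}$ be the $t$th witness of such a segment in slice $i$, and let $e_{it}$ be its anchor. Both lie in the rows of slice $i$, so the $e_{it}$ form a $(2k+3)\times(k+2)$ array.

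For $t\le k+1$, the tail of $e_{it}$ covers $e_{1,k+2}$ and $e_{2k+3,k+2}$. Hence $e_{it}$ carries towers of depth $r$ whose openings contain slices $2,\ldots,2k+2$. The cells with
\[
2\le i\le 2k+2,\qquad i\ne k+2,\qquad 2\le t\le k+1
\]
therefore form the base of a tower of depth $r+1$, whose opening contains slice $k+2$. This tower lies between $e_{k+2,1}$ and $w_{k+2,1}$, and the shadow of $w_{k+2,1}$ lies in the rows of slice $k+2$. Take as head the segments from $e_{k+2,1}$ through the first of the $\ell+1$ parts of $w_{k+2,1}$, and as rest the other $\ell$ parts. This proves the claim.

By Lemma~\ref{lem:basic}(3) there are $d(\ell),j(\ell)$ such that all but $j(\ell)|C|$ of the bars with at least $d(\ell)$ segments have an $\ell$-split. Given $s$, put $\ell_s=1$ and $\ell_{i-1}=d(\ell_i)$. Start from a member of $\cS_r$ with at least $\ell_0$ segments per bar. Take an $\ell_1$-split of each bar, then an $\ell_2$-split of its rest, and so on, losing at most $\sum_i j(\ell_i)|C|$ bars. The hulls of the $s$ heads form a new bar. Each of them covers a tower of depth $r+1$ whose opening contains the shadow of its new tail. Since $s$ is arbitrary, coarsening by 5 gives $\cS_{r+1}$.
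\end{proof}

\section{Stacks}\label{sec:stacks}

This section deals with classes that are only known to be open on one side.

\begin{theorem}\label{thm:stacks}
Let $\cS$ be dense and open above. For every $r$, some $S\in\cS$ has a bar whose span covers an up-stack of depth $r$ that lies above the bar and consists of segments derived from $S$.
\end{theorem}

The proof is by induction on $r$, the case $r=0$ being vacuous. Assume the theorem for $r$. It applies to every $\cG\le\cS$, so Lemma~\ref{lem:basic}(3) applies to the property of covering such a stack. Cut each bar into blocks of $d_0$ segments, discard the bars with a failing block, and merge each block into one segment. We obtain $\cS'\le\cS$ in which every segment $e$ covers an up-stack of depth $r$ lying above $e$. Let $\lambda(e)$ be the height of the lowest row of this stack. For $r=0$ put $\lambda(e)=y(e)+\frac12$.

\subsection{Poles and Sheltered Arrays}

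We first replace the stacks by single columns. In a member of $\cS'$, let $h_1<h_2<\cdots$ be the values of $\lambda$. Choose sets $C\supseteq C_1\supseteq C_2\supseteq\cdots$, where $C_i$ is a minimal set meeting every segment with $\lambda\ge h_i$. The columns in $C_1$ are \emph{poles}, and the \emph{height} of a pole is the largest $h_i$ such that it belongs to $C_i$. Let $\tau(X)$ be the greatest height of a pole in $X$. Derived systems keep the same poles.

\begin{enumerate}
\item[(P1)] Every segment $e$ has $\tau(e)>y(e)$.
\item[(P2)] An interval with three poles higher than $h$ covers a segment $e$ with $\lambda(e)>h$.
\item[(P3)] There is no $\cG\le\cS'$ in which every segment contains a pole higher than all bars of its system.
\end{enumerate}
The first is immediate and the second is Lemma~\ref{lem:three}. For the third, suppose that $\cG$ exists. In each member discard the bars in the top row, of height $h$ say, and coarsen by 3. By (P2) each segment now covers a segment with $\lambda>h$, and hence a segment of the parent in $\cS$ of height at least $h$. This is a roof, a contradiction.

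Call a system \emph{descending} if no segment $e$ has a pole higher than $\tau(e)$ in its tail. This property passes to derived systems. To achieve it, take a highest pole in the span of a bar. It lies in the hull of two consecutive segments. Set this hull aside, keep the segments on whichever side of it has more, and repeat. A bar with $4^{d+1}$ segments allows $2d$ steps. The hulls set aside when we kept the right side form a descending bar, and the others form the mirror image of one. One of these has $d$ segments. The theorem is invariant under left--right reflection, so we may assume that there is a descending class derived from $\cS'$ and dense. Coarsen it by 9 and call the result $\cD$.

A \emph{sheltered array} of a system is a $k\times k$ array of its segments such that the tail of each cell contains a pole higher than the whole array. A sheltered array in a derived system gives one in the parent. In a member of $\cD$, each of the nine parts of each cell contains a pole higher than the array. By (P2), parts 2--4 and parts 6--8 cover up-stacks of depth $r$ above the array, so the array is the base of an up-stack of depth $r+1$. \emph{It therefore suffices to find, in a member of $\cD$, a bar whose span covers a sheltered array lying above it.}

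\begin{lemma}\label{lem:grid}
Suppose that a member of $\cD$ has a $(k+2)\times(k+2)$ array of segments $e_{it}$ whose bars all extend to the right of the array. Then it has a bar whose span covers a sheltered array lying above it.
\end{lemma}

\begin{proof}
The cells with $2\le i,t\le k+1$ have $e_{1,k+2}$ in their tails, so by (P1) they form a sheltered array. It lies above the bar of $e_{k+2,1}$ and inside its span.
\end{proof}

\subsection{The Decomposition Lemma}

The next lemma is an analogue of Lemma~\ref{lem:cohorts} that controls heights. In its proof many parts of the system may compete for the same column. The absence of sheltered arrays lets us limit this competition to $k$ parts.

\begin{lemma}\label{lem:decomp}
Suppose that $\cH\le\cD$ and that no member of $\cH$ has a sheltered array. Then there is a $\cG\le\cH$, each of whose members $G$ is covered by a specified interval $I$, such that one of the following holds throughout $\cG$.
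\begin{enumerate}
\item[(L)] For every segment $e$ of $G$, the parent has a bar $p$ with $y(e)\le y(p)<\tau(e)$ that has a segment to the left of $I$ and does not end before $e$ begins.
\item[(R)] For every segment $e$ of $G$, the parent has a bar $p$ with $y(e)\le y(p)$ that has a segment to the right of $I$. Moreover, $\tau(e)>y(g)$ for every segment $g$ of $G$ to the right of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $d$, and take a member of $\cH$ with pins $C$, at least $j|C|$ bars, and enough segments per bar in terms of $d$ and $k$.

\paragraph{Posts.}
In each closed interval between consecutive pins, select a highest pole, if there is one. Call the selected poles \emph{posts}. There are at most $|C|$ of them. Let $\tau'(X)\le\tau(X)$ be the greatest height of a post in $X$, and coarsen by 3. The outer parts of a new segment contain pins, so it contains a post at least as high as every pole in its middle part. Since the system is descending, every new segment $e$ satisfies
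\begin{equation}\label{eq:post}
\tau'(e)>y(e),\quad\text{and no post in the tail of $e$ is higher than $\tau'(e)$.}
\end{equation}
We work with the coarsened system from now on.

\paragraph{Boxes and windows.}
We build a rooted tree of boxes. A \emph{box} $z$ consists of an interval $I_z$ and a \emph{level} $f_z$. The root has all columns and level $-\infty$. A bar is \emph{old} in $z$ if it is higher than $f_z$ and has a segment disjoint from $I_z$. For an interval $J\subseteq I_z$, let $\sigma(J)$ be the greatest height of an old bar with a segment inside $J$, or $f_z$ if there is none. The \emph{walls} of $J$ are its posts higher than $\sigma(J)$. If $J$ has a post higher than $f_z$, then it has a wall. This is clear when $\sigma(J)=f_z$, and otherwise the segment that determines $\sigma(J)$ contains a wall.

The \emph{windows} of $z$ are defined recursively. The interval $I_z$ is a window. If a window $J$ has a wall, then the maximal subintervals of $J$ containing no wall of $J$ are also windows. Every post of $I_z$ higher than $f_z$ is a wall of exactly one window. For a segment $e\subseteq I_z$ with $y(e)>f_z$, let $J(e)$ be the smallest window containing $e$. Then $e$ contains a wall of $J(e)$. We say that $e$ \emph{stays} in $z$ if $y(e)\le\sigma(J(e))$.

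A \emph{pair} of $z$ consists of two segments of one bar that both stay in $z$, and we identify it with their hull. Say that $z$ is \emph{visible} in $(X,h)$ if the interval $X$ contains a pair of $z$ whose second segment has a post higher than $h$.

\paragraph{Children.}
We maintain the invariant that at most $k-1$ proper ancestors of $z$ are visible in $(I_z,f_z)$. Let $J$ be a window of $z$ that has a wall. By the invariant, at most $k$ boxes among $z$ and its ancestors are visible in $(J,\sigma(J))$. Suppose that there are exactly $k$, say $z_1,\ldots,z_k$ from the root downward. Call an interval $X\subseteq J$ \emph{complete} if all of them are visible in $(X,\sigma(J))$.

We claim that there are no $k$ disjoint complete intervals. The children created from a window will have its $\sigma$-value as their level, so levels do not decrease down the tree. Let $J_t$ be the window of $z_t$ from which the path to $z$ continues, or $J$ itself if $z_t=z$. Consider a pair that makes $z_t$ visible in $(X,\sigma(J))$. Its second segment $e'$ lies in $J_t$ and contains a post higher than $\sigma(J)\ge\sigma(J_t)$, so $J(e')=J_t$. Since $e'$ stays, the height of the pair lies in $(f_{z_t},\sigma(J_t)]$. These ranges are disjoint for different $t$, and none extends above $\sigma(J)$. Given $k$ disjoint complete intervals, the first segments of the $k^2$ pairs would thus form a sheltered array. This proves the claim.

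It follows that some set of at most $k-1$ columns meets every complete interval. Call these columns \emph{cuts}, and choose one wall of $J$ as a further cut. If fewer than $k$ boxes are visible, use only that wall. The maximal intervals of $J$ without cuts, each with level $\sigma(J)$, are the children of $z$ created from $J$. They satisfy the invariant, and their intervals are smaller than $I_z$, so the construction terminates.

Fix a post $v$. The boxes $z$ such that $v\in I_z$ and $v$ is higher than $f_z$ form a path from the root. This is because $v$ is a wall of only one window of $z$, and only a child created from that window can continue the path. The path ends if $v$ is chosen as the further cut. Hence there are at most $|C|$ choices of $(z,J)$ such that $J$ is a window of $z$ with a wall.

\paragraph{New pins.}
For each such $(z,J)$, let $E(z,J)$ consist of the cuts of $J$ and the two columns adjacent to $J$. Let $D(z,J)$ be the union of $E(z,J)$ and all sets $E(z',J')$ such that $z'$ lies in the subtree of a child created from $J$ and $z$ is visible in $(I_{z'},f_{z'})$. Since $|E(z,J)|\le k+2$, the invariant gives
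\begin{equation}\label{eq:pins}
\sum_{(z,J)}|D(z,J)|\le k(k+2)|C|.
\end{equation}
Every pair of $z$ with second segment $e'$ meets $D(z,J(e'))$. To see this, let $v$ be a highest post of $e'$. It is a wall of $J(e')$. Among $z$ and its descendants, take a deepest box $z'$ whose interval contains the pair and whose level is below $v$. Let $J'$ be the window of $z'$ of which $v$ is a wall. The pair contains $v$ but lies in no child created from $J'$, so it meets $E(z',J')$. This set is contained in $D(z,J(e'))$ by the choice of $z'$.

\paragraph{Sorting the bars.}
Given a bar $x$, take a deepest box $z$ such that $x$ is higher than $f_z$ and is not old in $z$. Ignore the first and last segments of $x$. The others lie in $I_z$. If one of them contains no wall of a window in which it lies, then by~\eqref{eq:post} neither does its tail. Hence the windows $J(e)$ are nested and decrease along $x$. If some $e$ does not stay, then $y(x)>\sigma(J(e))$, so every later segment contains a wall of $J(e)$, has the same window, and does not stay. Since $x$ has enough segments, one of the following occurs.
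\begin{enumerate}
\item \emph{At least $2d(k+1)+k$ segments do not stay.} At most $k$ of them meet a cut of their common window, so $2d$ of them lie in one child $z'$ created from it. The bar $x$ is higher than $f_{z'}$, so it is old in $z'$ by the choice of $z$. These $2d$ segments therefore stay in $z'$. Assign them to $z'$.
\item \emph{Some $2d$ segments stay in $z$ and have distinct windows.} Assign them to $z$.
\item \emph{Some $2d$ segments stay in $z$ and have the same window $J$.} Assign them to $(z,J)$.
\end{enumerate}
In each case merge the $2d$ segments into $d$ consecutive pairs. The bars assigned to $(z,J)$ form a system with pins $D(z,J)$, and those assigned to $z$ form a system with pins $\bigcup_J D(z,J)$. By~\eqref{eq:pins}, one of these is a $\bigl(d,\,j/(2k(k+2))\bigr)$-system.

In a system assigned to $(z,J)$, all bars have height at most $\sigma(J)$ and all segments contain a pole higher than $\sigma(J)$. By (P3) this cannot happen for arbitrarily large $d$ and $j$. We thus obtain a dense class of systems $G$, each assigned to a single box $z$. Put $I=I_z$.

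\paragraph{The old bars.}
Consider a segment of $G$, formed from a pair $e,e'$. We find a segment $e^*\subseteq I$ of an old bar $p$ such that
\begin{itemize}
\item $y(p)\ge y(e)$ and $e^*$ does not begin before $e$, and
\item no post from the beginning of $e$ to the end of $e^*$ is higher than $\tau'(e)$.
\end{itemize}
If the bar came from case 1, take $e^*=e$. In case 2 we have $\sigma(J(e'))\ge y(e)>f_z$, and we let $e^*$ be a segment that determines $\sigma(J(e'))$. The window $J(e')$ is strictly smaller than $J(e)$, so it contains no wall of $J(e)$. Hence it lies to the right of such a wall in $e$, and all its posts are lower than $\tau'(e)$. The posts between $e$ and $e'$ are controlled by~\eqref{eq:post}. So $e^*$ is as required.

Now $y(p)<\tau'(e^*)\le\tau'(e)$. If $p$ has a segment to the left of $I$, we have (L) for this segment of $G$. Otherwise $p$ has a segment to the right of $I$. Applying~\eqref{eq:post} to $e^*$ then shows that no post of $I$ to the right of $e$ is higher than $\tau'(e)$. Every segment $g$ of $G$ contains a post higher than $y(g)$, so we have (R). Lemma~\ref{lem:basic}(1) makes the choice uniform.
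\end{proof}

\subsection{Proof of Theorem~\ref{thm:stacks}}

\begin{lemma}\label{lem:sheltered}
Every $\cH\le\cD$ has a member with a sheltered array.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:decomp} $k+3$ times. We obtain systems $G_0\in\cH,G_1,\ldots,G_{k+3}=G$, and we may take their intervals $I_1\supseteq\cdots\supseteq I_{k+3}$ to be nested. The conclusions of each round remain true for the merged segments of later rounds.

Suppose that two rounds $s<t$ are of type (R). Apply round $t$ to a segment in the top row of $G$. This gives a segment of $G_{t-1}$, and hence one of $G_s$, that lies to the right of all of $G$ and is at least as high as all of $G$. By round $s$, every segment of $G$ contains a pole higher than $G$, contrary to (P3).

So $k+2$ rounds are of type (L). Cut $G$ into $k+2$ slices. By (P3), if $G$ is sufficiently dense then each slice has a segment $e$ with no pole higher than the slice. For this $e$, each round $t$ of type (L) supplies a bar in the rows of the slice. That bar has a segment of $G_{t-1}$ to the left of $I_t$, and it extends into $I_{k+3}$. These segments, over all slices and $k+2$ rounds, form an array as in Lemma~\ref{lem:grid}. The proof of that lemma gives a sheltered array in $G_0$, a contradiction.
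\end{proof}

It remains to find a sheltered array with a bar beneath it. By Lemma~\ref{lem:cohorts}, choose $\cG\le\cD$ with $k+2$ left or right cohorts.

\paragraph{Case: low witnesses.}
Suppose that discarding bars and segments from $\cG$ yields a dense class in which every segment has a witness lower than all bars of its system. Say that the cohorts are on the left; the other side is symmetric. In each system, take such a low witness beginning as far right as possible. The span of its bar covers all segments of the system except possibly the last one of each bar. Discard those last segments and apply Lemma~\ref{lem:sheltered}. The resulting array is covered by the span of the low bar and lies above it.

\paragraph{Case: no such class.}
Cut the members of $\cG$ into $k+2$ slices. By Lemma~\ref{lem:basic}(1) and (P3), each slice of a sufficiently dense member has a segment with no witness lower than the slice and no pole higher than the slice. By (P1), all its witnesses lie in the rows of the slice.

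If the cohorts are on the left, the anchors of these witnesses form an array as in Lemma~\ref{lem:grid}, and we are done. If they are on the right, let $w$ be the first witness of the segment chosen in the lowest slice. The tail of $w$ covers the second anchor of the segment chosen in the highest slice. Since $\cD$ is descending, $w$ contains a pole higher than the lowest slice, a contradiction.

This completes the proof of Theorem~\ref{thm:stacks}.\qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:six}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\ex(n,m,P)$ is not $O(n+m)$. For all $d$ and $j$ there is then a $P$-free $n\times m$ matrix of weight at least $kd(n+jm)$. Cut each row into bars of $d$ segments with $k$ 1s each, discarding fewer than $kd$ 1s per row. With all columns as pins, this is a $(d,j)$-system. So there is a dense class $\cS$ in $P$-free matrices. We may assume that it is open or closed above, and open or closed below.

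If $\cS$ is open on both sides or closed on both sides, Theorem~\ref{thm:towers} and Lemma~\ref{lem:embed}(a) give a copy of $P$. Since $\cQ\cup\cO$ is invariant under reflections, we may therefore assume that $\cS$ is open above and closed below.

Suppose that every segment of some $\cG\le\cS$ carries down-stacks of depth $r$ lying below its whole system. For $r=0$ this is achieved by coarsening by 3. After applying Lemma~\ref{lem:bands}, we have a class with the following property.
\begin{quote}
$(*)_r$\ \ Any $k$ disjoint segments derived from a member $G$ cover the base of a down-stack of depth $r+1$ lying below $G$, with the $t$th segment covering the cells of second index $t$.
\end{quote}
Coarsening by $5k$ restores the hypothesis with $r+1$ in place of $r$. Hence some $\cS^*\le\cS$ satisfies $(*)_{k-1}$.

The class $\cS^*$ is open above. By Theorem~\ref{thm:stacks}, some $G\in\cS^*$ has an up-stack of depth $k+1$ made of segments derived from $G$. Let $B$ be its base, and consider an up-stack of depth $k$ carried by a cell of $B$. Apply $(*)_{k-1}$ to the $k$ cells of first index 1 in the base of that stack. This extends it to a frame, without using any new columns. The upper half of the frame is above $B$, and the lower half is below $G$. Thus $B$ is a full array, and Lemma~\ref{lem:embed}(b) gives a copy of $P$, a contradiction.
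\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
The lower bound follows from~\cite{HS86,FH92}. For the upper bound, Theorem~\ref{thm:main} and symmetry let us assume that $P$ contains $abcba=21312$, so row $b$ is above row $a$ and row $c$ is below it. This pattern is legal, and it is linear by Lemma~\ref{lem:GP} applied to $bcb$. Let $z$ be the sixth letter of $P$. We use the facts about gaps from the proof of Lemma~\ref{lem:embed}. Up to left--right reflection there are three cases.

\paragraph{Case: $P=abcbaz$.}
Row $z$ lies strictly between rows $b$ and $c$. Either $z=a$, which repeats the last column, or $z$ is adjacent to $a$ and Lemma~\ref{lem:GP} applies.

\paragraph{Case: $P=abzcba$.}
Either $z=b$, or $z$ is above $b$, or $z$ is below $a$. Hence $a$ is adjacent to $b$. The pattern $W=bzcb$ is linear by Theorem~\ref{thm:main}. It is legal, since it has at most one separated pair of rows. So $P=aWa$ is linear by Lemma~\ref{lem:GP}.

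\paragraph{Case: $P=azbcba$.}
The possibilities $z=a$ and $z=b$ are already covered, and $z$ must be above $c$. If $z$ is above $b$, then $P$ is contained in $aWa$ for $W=bzbcb=21232$, which is legal and is linear by Theorem~\ref{thm:main}. Otherwise $z$ is adjacent to $a$, and $P$ is contained in $aWa$ for $W=zbcbz=21312$. Lemma~\ref{lem:GP} applies in both cases.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have not proved Conjecture~\ref{conj:PT} in full. Any counterexample must have weight at least 7 and contain $21312$ or $23132$. A small $\cQ$-free pattern that Theorem~\ref{thm:main} does not cover is
\[
2431513=\pat{2,4,3,1,5,1,3}.
\]
By Theorem~\ref{thm:towers} and Lemma~\ref{lem:embed}(a), the matrices avoiding a counterexample would yield a dense class that is open on one side and closed on the other. Say that it is open above. The lower halves of our frames then come from Lemma~\ref{lem:bands}, and we cannot guarantee that their cells carry anything above the opening. This is the only reason for excluding $\cO$. The full conjecture would follow from showing that such classes also contain towers of every depth.

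\end{document}
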